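\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\err}{\mathfrak{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Homogenization of the Navier--Stokes--Korteweg Equations\\ for a Liquid-Vapor Flow with Many Phase Boundaries}
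\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize the Navier--Stokes--Korteweg equations with a non-monotone pressure and a highly oscillating initial density, in up to three space dimensions. Earlier effective models for these equations were obtained after replacing the third-order capillary term by one of lower order. We keep this term. The initial density is locally periodic with period $\eps$, and the capillarity coefficient satisfies $\kappa/\eps^2\to\kappa_0\in[0,\infty)$, which is the whole range of bounded energy. The effective system couples a compressible Navier--Stokes equation with an anisotropic capillary stress to a Stokes--Korteweg problem on a cell that is deformed by the flow. It has regular solutions locally in time. As long as such a solution exists, all dissipative solutions with matching data converge to it at an explicit rate. The parabolic relaxation model has the same limit when relaxation and homogenization are performed simultaneously. For $\kappa_0=0$ we recover a kinetic equation for the Young measure of the density. For $\kappa_0>0$ no closed system for the Young measure and the velocity exists. The proof uses a relative energy in which the microstructure is displaced by the unknown velocity.
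\end{abstract}

\section{Introduction}

Let a viscous compressible fluid with a liquid and a vapor phase fill the torus $\TT=\RR^d/\mathbb{Z}^d$, $d\in\{1,2,3\}$. In the diffuse interface description \cite{AMW}, its density $\rho\geq0$ and velocity $u$ solve the Navier--Stokes--Korteweg (NSK) equations
\begin{equation}\label{NSK}
\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla P(\rho)-\mu\Delta u-(\lambda+\mu)\nabla\div u=\kappa\rho\nabla\Delta\rho,
\end{aligned}
\end{equation}
with initial data $(\rho^0,u^0)$ and constants $\mu,\lambda,\kappa>0$. Two phases arise when the pressure $P$ is of Van-der-Waals type, that is, decreasing on an interval of densities. In a spray the density passes between the phases very many times. One then wants equations for the averaged flow.

Without capillarity this question has a long history. Serre \cite{Se} studied the propagation of density oscillations. Hillairet \cite{Hi} and Plotnikov and Soko\l owski \cite{PS} described it by kinetic equations; see also \cite{Tz} for non-monotone pressures. Bresch and Hillairet \cite{BH} derived Baer--Nunziato systems in this way, and Burtea and Zatorska \cite{BZ} recently obtained such a system from global weak solutions in three dimensions. Surface tension was included in a one-dimensional model of bubbly flow in \cite{HMS}.

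For \eqref{NSK} the problem was posed by Rohde and Wendt. They regard the third-order term as the main obstacle and replace it, by a non-local term in one dimension \cite{RW1} and by the parabolic relaxation of \cite{HKMR} in three dimensions \cite{RW}. The relaxed system reads
\begin{equation}\label{PNSK}
\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla P(\rho)-\mu\Delta u-(\lambda+\mu)\nabla\div u=\alpha\rho\nabla(c-\rho),\\
&\beta\partial_tc-\kappa\Delta c+\alpha(c-\rho)=0,
\end{aligned}
\end{equation}
and it approximates \eqref{NSK} as $\alpha\to\infty$, $\beta\to0$; see \cite{CRW}. For fixed $\alpha,\beta,\kappa$ they obtain a kinetic equation for the Young measure of $\rho$. They leave open what the homogenized system of \eqref{NSK} is, and how homogenization interacts with the relaxation limit. To our knowledge, the propagation of large density oscillations under \eqref{NSK} itself has not been described rigorously.

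We treat these questions for locally periodic data $\rho^0\approx r^0(x,x/\eps)$, where $r^0(x,\cdot)$ is an arbitrary smooth positive periodic pattern of liquid and vapor. If $r^0$ depends on the fast variable, the capillary energy $\frac\kappa2\int|\nabla\rho^0|^2$ is of order $\kappa/\eps^2$. Bounded energy therefore forces $\kappa$ to vanish with $\eps$, and we assume
\[
\kappa/\eps^2\to\kappa_0\in[0,\infty).
\]
The unknowns of the effective system are a velocity $v(t,x)$, its label map $\Phi(t,x)$, and a density $r(t,x,y)$ and a velocity $w(t,x,y)$ on the cell $y\in\TT$. Let $\av{\cdot}$ be the mean in $y$. Put $A=\nabla\Phi$ and $\nabla_A=A^{\mathsf T}\nabla_y$, and let $\div_A$, $\Delta_A$ be the associated operators. The system is
\begin{equation}\label{EFF}
\begin{aligned}
&\partial_t\Phi+v\cdot\nabla\Phi=0,\qquad\Phi(0,x)=x,\\
&\partial_tr+\div(rv)+\div_A(rw)=0,\\
&-\mu\Delta_Aw-(\lambda+\mu)\nabla_A\div_Aw+\nabla_AP(r)=\kappa_0\,r\nabla_A\Delta_Ar,\qquad\av w=0,\\
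&\partial_t(\av rv)+\div(\av rv\otimes v)+\div\av\pi-\mu\Delta v-(\lambda+\mu)\nabla\div v=0,
\end{aligned}
\end{equation}
with the closure
\begin{equation}\label{pi}
\pi=\Bigl(P(r)+\frac{\kappa_0}2|\nabla_Ar|^2\Bigr)I+\kappa_0\nabla_Ar\otimes\nabla_Ar .
\end{equation}
The last term in \eqref{pi} is a diffuse version of the interface stress known from the rheology of emulsions \cite{DO}.

Our main result, Theorem~\ref{main}, justifies \eqref{EFF} with an error estimate, on any time interval on which it has a regular solution. It applies to every dissipative solution of \eqref{NSK}. Such solutions exist globally and may contain vacuum. They include all finite energy weak solutions, whose global existence is open (see \cite{OW}). The theorem also applies to \eqref{PNSK}, and no relation between $\alpha$ and $\eps$ is needed.

An ansatz with a transported fast variable goes back to McLaughlin, Papanicolaou and Pironneau \cite{MPP}. The difficulty is its stability. A velocity error of size $a$ moves the droplets by $at$. Once this is comparable to $\eps$, the density differs from the ansatz by order one. Accordingly, the relative energy method for Korteweg fluids \cite{GLT,CRW}, applied directly, gives constants that grow exponentially in $1/\eps$.

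We therefore transport the fast variable by a mollification of the \emph{unknown} velocity. The resulting displacement has no uniform gradient bound, so it cannot be inserted into a test function. Instead we average the ansatz over the values that the displacement takes in an $\eps$-neighborhood. This produces test functions with uniform bounds, however irregular the solution is. The resulting errors are bounded by a two-point oscillation of the displacement, which the viscous dissipation controls.

Relative entropies with shifts are known from the stability theory of shocks \cite{LV}. The two-point functional is modeled on those of \cite{CDL,BJ}. We also use the splitting of a non-monotone pressure into a monotone part and a perturbation, as in \cite{Fe}, and the flux correctors of periodic homogenization \cite{JKO}.

Section~\ref{sec:sol} introduces the solution concepts and Section~\ref{sec:main} states the results. In Section~\ref{sec:unif} we construct the test functions and estimate them uniformly. Section~\ref{sec:proof} contains the proof of the main theorem, and Section~\ref{sec:concl} the conclusions. Two existence results are proved in Appendix~\ref{app}.

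\section*{Notations}
Functions on $\TT$ are identified with periodic functions on $\RR^d$. Integrals without a domain or differential are taken over $x\in\TT$, and $\|\cdot\|$ is the norm of $L^2(\TT)$. The operators $\nabla$, $\div$, $\Delta$ act on $x$. We write $(\nabla u)_{ij}=\partial_ju_i$, take divergences of matrices row by row, and sum over repeated indices. We set
\begin{gather*}
S(M)=\mu M+(\lambda+\mu)(\operatorname{tr}M)I,\qquad D_u=\partial_t+u\cdot\nabla,\qquad [X]_0^\tau=X(\tau)-X(0),\\
\phi_\eps=\eps^{-d}\phi(\cdot/\eps),\qquad\|g\|_{H^j_\eps}=\sum_{i\leq j}\eps^i\|\nabla^ig\|,\qquad F(z|R)=F(z)-F(R)-F'(R)(z-R).
\end{gather*}
The symbol $C_{\mathrm w}$ denotes weak continuity in time.

\section{Admissible Pressure Functions and Dissipative Solutions}\label{sec:sol}

\begin{definition}[Admissible pressure function]
A function $P\in C^1([0,\infty))\cap C^\infty((0,\infty))$ is admissible if $P\geq0$, $P(0)=0$, and $P'(z)/z^{\gamma-1}$ has a positive finite limit as $z\to\infty$ for some $\gamma\geq2$.
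\end{definition}

No monotonicity is required. The potential $W(z)=z\int_1^zP(s)s^{-2}\dd s$ is continuous and bounded from below, and $z^\gamma+P(z)\leq C(1+|W(z)|)$. Fix $\Lambda\geq0$ with $P'+\Lambda\geq1$, and put
\[
W_\Lambda=W+\Lambda z\log z,\qquad P_\Lambda=zW_\Lambda'-W_\Lambda=P+\Lambda z .
\]
Then $W_\Lambda''=P_\Lambda'/z$ is bounded from below by a positive multiple of $1+z^{\gamma-2}$. Hence, for $z\geq0$ and $R$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{convex}
C^{-1}W_\Lambda(z|R)\leq|z-R|^2+|z-R|^\gamma\leq CW_\Lambda(z|R),\qquad|P(z|R)|\leq CW_\Lambda(z|R).
\end{equation}

We treat \eqref{NSK} and \eqref{PNSK} together by the following convention. \emph{For \eqref{NSK} we set $c=\rho$ and omit all terms containing $\alpha$ or $\beta$.} The capillary force acts on a vector field $\varphi$ through
\[
\cB_c[\varphi]=\kappa\int\Bigl(\tfrac12|\nabla c|^2\div\varphi+\nabla c\otimes\nabla c:\nabla\varphi+c\nabla c\cdot\nabla\div\varphi\Bigr).
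\]
For $c\in H^2$ this equals $\kappa\int\nabla c\cdot\nabla\div(c\varphi)$. We define the total force, the energy and the energy defect by
\begin{align*}
\cK[\varphi]&=\cB_c[\varphi]+\int\Bigl(P(\rho)+\frac\alpha2(\rho-c)^2\Bigr)\div\varphi+\beta\int\partial_tc\,\div(c\varphi),\\
E&=\int\Bigl(\frac12\rho|u|^2+W(\rho)+\frac\kappa2|\nabla c|^2+\frac\alpha2(\rho-c)^2\Bigr),\\
\cD(\tau)&=E(0)-E(\tau)-\int_0^\tau\!\!\int\bigl(S(\nabla u):\nabla u+\beta|\partial_tc|^2\bigr)\dd t .
\end{align*}
Here $E(0)$ is computed from data $0\leq\rho^0\in L^\gamma$, $u^0\in L^{2\gamma/(\gamma-1)}$ and $c^0\in H^1$, with $\int\rho^0>0$.

\begin{definition}[Dissipative solution]\label{def:diss}
A pair $(\rho,u)$ is a dissipative solution of \eqref{NSK} on $[0,T]$, with constant $C_*$, if the following holds.
\begin{enumerate}
\item We have $0\leq\rho\in C_{\mathrm w}([0,T];L^\gamma)$, $c\in L^\infty(0,T;H^1)$, $u\in L^2(0,T;H^1)$ and $\rho u\in C_{\mathrm w}([0,T];L^{4/3})$. The initial values of $\rho$ and $\rho u$ are $\rho^0$ and $\rho^0u^0$.
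\item The energy inequality $\cD(\tau)\geq0$ holds for almost all $\tau$.
\item For all $\tau\in[0,T]$, all scalar $\psi\in H^1(0,T;C^1)$ and all vector fields $\varphi\in H^1(0,T;C^2)$,
\begin{gather}
\Bigl[\int\rho\psi\Bigr]_0^\tau=\int_0^\tau\!\!\int\rho D_u\psi\dd t,\label{mass}\\
\biggl|\Bigl[\int\rho u\cdot\varphi\Bigr]_0^\tau-\int_0^\tau\Bigl(\int\bigl(\rho u\cdot D_u\varphi-S(\nabla u):\nabla\varphi\bigr)+\cK[\varphi]\Bigr)\dd t\biggr|\leq C_*\int_0^\tau\cD\,\|\nabla\varphi\|_{L^\infty}\dd t.\label{mom}
\end{gather}
\end{enumerate}
\end{definition}

Finite energy weak solutions, and in particular classical solutions, correspond to $C_*=0$. The definition follows the concept of \cite{FGSW}; a related notion for \eqref{NSK} is used in \cite{EGLOS}. The next result is standard, and we prove it in Appendix~\ref{app}.

\begin{proposition}\label{prop:diss}
For all data as above with $c^0=\rho^0$ and every $T>0$, there is a dissipative solution of \eqref{NSK} whose constant $C_*$ depends only on $P$ and $d$.
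\end{proposition}

For \eqref{PNSK} we use the finite energy weak solutions of \cite[Definition~2.3]{RW}, with periodic boundary conditions. (In bounded domains they were constructed in \cite{OW}.) They have $c\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and satisfy items 1--3 above with $C_*=0$. Indeed,
\[
\int\Bigl(\frac\alpha2\rho^2\div\varphi+\alpha\rho\nabla c\cdot\varphi\Bigr)=\int\Bigl(\frac\alpha2(\rho-c)^2\div\varphi+\alpha(\rho-c)\div(c\varphi)\Bigr),
\]
and $\alpha(\rho-c)=\beta\partial_tc-\kappa\Delta c$.

In both cases $\rho\in L^\infty(0,T;L^2)$ and $u\in L^2(0,T;H^1)$. The continuity equation can therefore be renormalized \cite{DL}, which gives
\begin{equation}\label{rholog}
\Bigl[\int\rho\log\rho\Bigr]_0^\tau=-\int_0^\tau\!\!\int\rho\div u\dd t .
\end{equation}

\section{Main Result}\label{sec:main}

\begin{definition}[Regular solution]
A solution $(v,\Phi,r,w)$ of \eqref{EFF} on $[0,T]$ is regular if $r>0$ and the periodic functions $v$, $\Phi-\mathrm{id}$, $r$, $w$ belong to $C^1([0,T];C^8)$.
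\end{definition}

\begin{proposition}\label{prop:eff}
Let $\kappa_0\geq0$, $v^0\in C^\infty(\TT;\RR^d)$ and $0<r^0\in C^\infty(\TT\times\TT)$. Then for some $T>0$ the system \eqref{EFF} has a regular solution with $v(0)=v^0$ and $r(0)=r^0$.
\end{proposition}

The proof is in Appendix~\ref{app}. No smallness is assumed, and $r^0$ may take values where $P'<0$.

Fix a regular solution with initial values $v^0,r^0$. Since $\Phi(t)$ is the inverse of the flow of $v$, the matrices $A$ are uniformly invertible. We can thus choose an even Schwartz function $\eta\geq0$ on $\RR^d$ such that
\begin{equation}\label{eta}
\int_{\RR^d}\eta\dd h=1,\qquad\int_{\RR^d}\eta(h)e^{-2\pi i\,m\cdot A(t,x)h}\dd h=0\quad\text{for all $(t,x)$ and }m\in\mathbb{Z}^d\setminus\{0\}.
\end{equation}
It suffices that the Fourier transform of $\eta$ is supported in a small ball.

Let $\eps^{-1}\in\NN$ and $u\in L^2(0,T;H^1)$. The field $b=\eta_\eps*u$ is smooth in space. We define its label map $\Psi$ and, for functions $g(t,x,y)$, the evaluation $g^\flat$ by
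\[
D_b\Psi=0,\quad\Psi(0,x)=x,\qquad g^\flat(t,x)=g\bigl(t,x,\Psi(t,x)/\eps\bigr).
\]
With $r^0_\eps(x)=r^0(x,x/\eps)$, the initial error is
\[
e_0=\int\Bigl(\rho^0|u^0-v^0|^2+|\rho^0-r^0_\eps|^2+|\rho^0-r^0_\eps|^\gamma+\kappa|\nabla(c^0-r^0_\eps)|^2+\alpha(\rho^0-c^0)^2\Bigr).
\]

\begin{theorem}\label{main}
Let $d\leq3$, $\mu,\lambda>0$ and $\kappa_0,C_*\geq0$. Let $P$ be admissible and let $(v,\Phi,r,w)$ be a regular solution of \eqref{EFF} on $[0,T]$. There are constants $C,\eps_0>0$, depending only on these data, with the following property.

Let $\eps^{-1}\in\NN$, $\eps\leq\eps_0$ and $0<\kappa\leq(\kappa_0+1)\eps^2$. Let $(\rho,u,c)$ be a dissipative solution of \eqref{NSK} with constant $C_*$, or a finite energy weak solution of \eqref{PNSK} with $\alpha\geq1$ and $\beta>0$. Assume $e_0\leq\eps_0$ and put
\[
\err^2=e_0+\eps^2+\Bigl|\frac\kappa{\eps^2}-\kappa_0\Bigr|^2+\frac1\alpha+\frac\beta\kappa .
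\]
Then
\begin{multline}\label{est}
\operatorname*{ess\,sup}_{(0,T)}\Bigl(\|\sqrt\rho\,(u-v)\|^2+\|\rho-r^\flat\|^2+\kappa\bigl\|\nabla c-\eps^{-1}(\nabla_Ar)^\flat\bigr\|^2+\cD\Bigr)\\
+\int_0^T\Bigl(\|u-v\|^2+\bigl\|\nabla u-\nabla v-(\nabla_Aw)^\flat\bigr\|^2\Bigr)\dd t\leq C\err^2 .
\end{multline}
\end{theorem}

For \eqref{NSK} with $\kappa=\kappa_0\eps^2>0$ and data $(r^0_\eps,v^0)$ we have $\err=\eps$. For convergence it is enough that $e_0\to0$, however slowly. In that case the droplets may drift by many periods relative to the flow of $v$, which is why $\Psi$ appears in \eqref{est} in place of $\Phi$. For \eqref{PNSK} the limit is the same along every sequence with $e_0\to0$, $\eps\to0$, $\kappa/\eps^2\to\kappa_0$, $\alpha\to\infty$ and $\beta/\kappa\to0$.

The averaged quantities do not involve $\Psi$.

\begin{corollary}\label{cor:av}
Let the hypotheses of Theorem~\ref{main} hold. Let $F$ be Lipschitz on $[0,\infty)$ and smooth on $(0,\infty)$, and let $M$ be a Lipschitz matrix field on $\TT$. Then for almost all $t$,
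\[
\|F(\rho)-\av{F(r)}\|_{H^{-1}}\leq C_F\,\err,\qquad\Bigl|\int\bigl(\kappa\nabla c\otimes\nabla c-\kappa_0\av{\nabla_Ar\otimes\nabla_Ar}\bigr):M\Bigr|\leq C\err\|M\|_{W^{1,\infty}} .
\]
In particular, as $\err\to0$ the densities generate the Young measure $\nu$ for which $\nu_{(t,x)}$ is the distribution of $r(t,x,\cdot)$.
\end{corollary}

The next statement tells when a kinetic model describes the NSK equations.

\begin{corollary}\label{cor:closure}
\begin{enumerate}
\item Let $\kappa_0=0$ and $\overline P=\int P\dd\nu$. Then $\av\pi=\overline PI$, and for all smooth $F$,
\begin{equation}\label{kinetic}
\partial_t\!\int\!F\dd\nu+\div\Bigl(v\!\int\!F\dd\nu\Bigr)+\int\bigl(\xi F'(\xi)-F(\xi)\bigr)\Bigl(\div v+\frac{P(\xi)-\overline P}{\lambda+2\mu}\Bigr)\dd\nu(\xi)=0 .
\end{equation}
\item Let $\kappa_0>0$ and $\kappa=\kappa_0\eps^2$. There are two families of smooth initial data for \eqref{NSK} with bounded energy, zero velocity and the same Young measure of the density, such that the velocities of all corresponding dissipative solutions converge to two different limits. If $d\geq2$, the two families can be chosen with the same joint Young measure of $(\rho^0,\kappa|\nabla\rho^0|^2)$.
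\end{enumerate}
\end{corollary}

Equation \eqref{kinetic} is the kinetic equation of \cite[Theorem~3.2]{RW} with $\alpha=0$. It is thus valid for \eqref{NSK} when the capillary length $\sqrt\kappa$ is much smaller than the period. When the two lengths are comparable, the Young measure and the velocity do not determine the averaged flow. For $d\geq2$ it does not help to add the capillary energy as a further unknown.

\section{Uniform Estimates}\label{sec:unif}

In this section and the next, the hypotheses of Theorem~\ref{main} hold. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\eps,\kappa,\alpha,\beta$ and of the solution $(\rho,u,c)$. We usually suppress the time variable.

Put $q=b-v$ and $\vartheta=(\Psi-\Phi)/\eps$. The displacement $\vartheta$ is periodic and belongs to $H^1(0,T;C^7)$, without a uniform bound. Since $D_b\Phi=Aq$,
\begin{equation}\label{theta}
D_b\vartheta=-\eps^{-1}Aq,\qquad\vartheta(0)=0 .
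\end{equation}
Our substitute for $g^\flat$ is
\begin{equation}\label{sharp}
g^\sharp(x)=\int_{\RR^d}\eta_\eps(x-x')\,g\Bigl(x,\frac{\Phi(x)}\eps+\vartheta(x')\Bigr)\dd x' .
\end{equation}
Derivatives in $x$ never fall on $\vartheta$. At $t=0$ we have $g^\sharp=g^\flat=g(0,x,x/\eps)$.

To measure the oscillation of $\vartheta$, let $k(h)=(1+|h|^2)^{-d-2}$ and $\omega(z)=|z|^2/(1+|z|^2)$. Then $|h||\nabla k|\lesssim k$ and $\omega+|\nabla\omega|\lesssim\sqrt\omega$. We set
\[
\delta(x)^2=\int_{\RR^d}k(h)\,\omega\bigl(\vartheta(x)-\vartheta(x-\eps h)\bigr)\dd h,\qquad G=\|\delta\|^2,\qquad\cS=G^{1/2}+\eps .
\]
A bounded Lipschitz function satisfies $|g(z)-g(z')|\lesssim\omega(z-z')^{1/2}$. By the Cauchy--Schwarz inequality, for $g\in C^1(\TT\times\TT)$,
\begin{equation}\label{freeze}
\int_{\RR^d}k_\eps(x-x')\Bigl|g\Bigl(x,\frac{\Phi(x)}\eps+\vartheta(x')\Bigr)-g^\flat(x)\Bigr|\dd x'\lesssim\|g\|_{C^1}\,\delta(x).
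\end{equation}

\begin{lemma}\label{lem:point}
Let $0\leq j\leq3$ and $g\in C^{j+1}(\TT\times\TT)$. Then, pointwise,
\[
|\eps^j\nabla^jg^\sharp|\lesssim\|g\|_{C^j},\qquad\bigl|\eps^j\nabla^jg^\sharp-(\nabla_A^jg)^\flat\bigr|\lesssim\|g\|_{C^{j+1}}(\delta+\eps).
\]
\end{lemma}

\begin{proof}
Applied to \eqref{sharp}, the operator $\eps\nabla$ either replaces $\eta$ by $\nabla\eta$, or replaces $g$ by $\nabla_Ag+\eps\nabla g$. This gives the first bound. It also shows that, up to $O(\eps)$, the quantity $\eps^j\nabla^jg^\sharp$ is a sum of integrals with kernel $\nabla^i\eta$ and integrand $\nabla_A^{j-i}g$. By \eqref{freeze} we may replace $\vartheta(x')$ by $\vartheta(x)$ at the cost of $O(\delta)$. The terms with $i\geq1$ then vanish, because their kernels have integral zero.
\end{proof}

\begin{lemma}\label{lem:av}
Let $g\in C^6(\TT\times\TT)$ with $\av g=0$. Then, with constants depending on $\|g\|_{C^6}$,
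\[
\|\eta_\eps*g^\sharp\|_{H^2_\eps}\lesssim\cS,\qquad\|g^\flat\|_{H^{-1}}\lesssim\cS .
\]
If in addition $g$ is a matrix field with $\div_Ag=0$, then $|\int g^\flat:\nabla\varphi|\lesssim\cS\|\nabla\varphi\|$ for all $\varphi\in H^1$.
\end{lemma}

\begin{proof}
Let $\phi$ be $\eta$ or one of its derivatives. By Lemma~\ref{lem:point}, $\|\phi_\eps*(g^\sharp-g^\flat)\|\lesssim\cS$. Taylor expansion of $\Phi$ gives
\[
g^\flat(x-\eps h)=g\Bigl(x,\frac{\Psi(x)}\eps-A(x)h\Bigr)+O\Bigl(\eps(1+|h|^2)+\omega\bigl(\vartheta(x)-\vartheta(x-\eps h)\bigr)^{1/2}\Bigr).
\]
Integrate against $\phi(h)$. The first term vanishes by \eqref{eta}, since $g$ has only non-zero Fourier modes in $y$. The remainder contributes $O(\eps+\delta(x))$. This proves the first estimate.

Next put $\Xi=\nabla_A\Delta_A^{-1}g$. Its Fourier series in $y$ converges absolutely in $C^2(\TT\times\TT)$, because $d\leq3$. Lemma~\ref{lem:point} gives $g^\flat=\eps\div\Xi^\sharp+O(\delta+\eps)$ with $|\Xi^\sharp|\lesssim1$. This proves the second estimate.

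For the last one, let $\partial^A_l$ be the components of $\nabla_A$ and put $\Xi_{ijl}=\Delta_A^{-1}(\partial^A_lg_{ij}-\partial_j^Ag_{il})$. Then $\partial_l^A\Xi_{ijl}=g_{ij}$, so $g_{ij}^\flat=\eps\partial_l\Xi^\sharp_{ijl}+O(\delta+\eps)$. Since $\Xi$ is antisymmetric in $j$ and $l$, we have $\int\partial_l\Xi^\sharp_{ijl}\,\partial_j\varphi_i=0$.
\end{proof}

The test functions for the relative energy are
\[
R=r^\sharp,\qquad V=v+\eps w^\sharp .
\]
They belong to $H^1(0,T;C^4)$. Since $\eta\geq0$, we have $\min r\leq R\leq\max r$. Lemma~\ref{lem:point} gives
\begin{equation}\label{bounds}
\eps|\nabla R|+\eps^2|\nabla^2R|+\eps^3|\nabla^3R|+|V|+|\nabla V|+\eps|\nabla^2V|\lesssim1 .
\end{equation}
We write
\[
U=u-V,\qquad\cN=\|U\|_{H^1}+\cS .
\]
The next lemma is the main step. Its estimates contain no negative power of $\eps$.

\begin{lemma}\label{lem:transport}
For almost all $t$ the following holds.
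\begin{enumerate}
\item We have $\|q\|+\|\nabla q\|_{H^1_\eps}\lesssim\cN$, and $u-b=\eps(w^\sharp+e)$ with $\|e\|_{H^1_\eps}\lesssim\cN$.
\item For $g=r$ and $g=w$ we have $\|D_bg^\sharp-(D_vg)^\sharp\|_{H^2_\eps}\lesssim\cN$.
\item We have $G'\lesssim G+G^{1/2}\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly use Minkowski's inequality together with
\begin{equation}\label{diff}
\|a-a(\cdot-\eps h)\|\leq\eps|h|\,\|\nabla a\| .
\end{equation}

(1) From $u=U+v+\eps w^\sharp$ we get
\[
q=\eta_\eps*U+\eps\,\eta_\eps*w^\sharp+(\eta_\eps*v-v),\qquad e=\frac{U-\eta_\eps*U}\eps-\eta_\eps*w^\sharp-\frac{\eta_\eps*v-v}\eps .
\]
As $\eta$ is even, $\eta_\eps*v-v=O(\eps^2)$ in $C^2$. The claims follow from \eqref{diff} and from Lemma~\ref{lem:av} with $g=w$.

(2) Differentiate \eqref{sharp} and use \eqref{theta}. The term $b(x')\cdot\nabla\vartheta(x')$ produces an $x'$-derivative of the integrand, which we integrate by parts. We obtain
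\begin{multline*}
D_bg^\sharp-(D_vg)^\sharp=q\cdot(\nabla g)^\sharp+\int_{\RR^d}\eta_\eps(x-x')\,\frac{(Aq)(x)-(Aq)(x')}\eps\cdot\nabla_yg\dd x'\\
+\int_{\RR^d}\bigl(Q_q+Q_v\bigr)(x,x')\,g\dd x' .
\end{multline*}
Under the integrals, $g$ and $\nabla_yg$ are evaluated at $(x,\Phi(x)/\eps+\vartheta(x'))$, and
\[
Q_a(x,x')=\div_{x'}\bigl(\eta_\eps(x-x')(a(x')-a(x))\bigr).
\]
Apply $(\eps\nabla_x)^j$ with $j\leq2$. These scaled derivatives of the factors $g$ and $\nabla_yg$ are bounded. By \eqref{diff}, all terms containing $q$ are bounded in $L^2$ by $C(\|q\|+\|\nabla q\|_{H^1_\eps})\lesssim\cN$. For the remaining terms, note that $(\eps\nabla_x)^jQ_v$ has integral zero in $x'$ and is bounded by $Ck_\eps(x-x')$. By \eqref{freeze}, they are $O(\delta)$.

(3) Write $G=\int_\TT\int_{\RR^d}k_\eps(x-x')\,\omega\dd x'\dd x$, with $\omega$ evaluated at $\vartheta(x)-\vartheta(x')$. By \eqref{theta} and integration by parts,
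\begin{multline*}
G'=\iint\Bigl(\nabla k_\eps(x-x')\cdot\bigl(b(x)-b(x')\bigr)+k_\eps(x-x')\bigl(\div b(x)+\div b(x')\bigr)\Bigr)\omega\dd x'\dd x\\
-\iint k_\eps(x-x')\,\nabla\omega\cdot\frac{(Aq)(x)-(Aq)(x')}\eps\dd x'\dd x .
\end{multline*}
Insert $b=v+q$. The terms with $v$ are $O(G)$, since $|h||\nabla k|\lesssim k$. In the terms with $q$ we use $\omega+|\nabla\omega|\lesssim\sqrt\omega$, then \eqref{diff} and the Cauchy--Schwarz inequality. Since $(1+|h|^2)k$ is integrable, they are $O(G^{1/2}\|q\|_{H^1})$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $f=D_uR+R\div V$. For almost all $t$,
\[
\|f\|_{H^1_\eps}\lesssim\cN,\qquad\|\eps^2D_u\Delta R\|\lesssim1+\cN,\qquad\|D_uV-D_vv-U\cdot\nabla v\|_{L^3}\lesssim\eps+\eps^{1/2}\cN .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transport}, $D_u=D_b+(w^\sharp+e)\cdot\eps\nabla$. Hence, for $g=r$ and $g=w$,
\begin{equation}\label{Du}
D_ug^\sharp=(D_vg)^\sharp+w^\sharp\cdot\eps\nabla g^\sharp+e_g,\qquad\|e_g\|_{H^1_\eps}\lesssim\cN .
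\end{equation}
It follows that
\[
f-e_r=(D_vr)^\sharp+w^\sharp\cdot\eps\nabla r^\sharp+r^\sharp(\div v+\eps\div w^\sharp).
\]
Put $Z=D_vr+w\cdot\nabla_Ar+r(\div v+\div_Aw)$. By Lemma~\ref{lem:point} and the product rule, $f-e_r=Z^\flat+O(\delta+\eps)$ and $\eps\nabla(f-e_r)=(\nabla_AZ)^\flat+O(\delta+\eps)$. The second equation of \eqref{EFF} says that $Z=0$. This proves the first estimate.

The second estimate follows from \eqref{bounds}, Lemma~\ref{lem:transport} and the identity
\[
\eps^2D_u\Delta R=\eps^2\Delta D_bR-2\nabla b:\eps^2\nabla^2R-\eps\Delta b\cdot\eps\nabla R+(w^\sharp+e)\cdot\eps^3\nabla\Delta R .
\]

Finally, \eqref{Du} gives $D_uV-D_vv-U\cdot\nabla v=\eps e_w+O(\eps)$. By interpolation and Sobolev's inequality, $\|e_w\|_{L^3}\leq\|e_w\|^{1/2}\|e_w\|_{L^6}^{1/2}\lesssim\eps^{-1/2}\cN$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We define the relative energy
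\[
\cE=\int\Bigl(\frac12\rho|U|^2+W_\Lambda(\rho|R)+\frac\kappa2|\nabla(c-R)|^2+\frac\alpha2(\rho-c)^2\Bigr)+\cD+G .
\]
By \eqref{convex}, $\cE(0)\lesssim e_0+\eps^2$. Since $\alpha\geq1$, we also have
\begin{equation}\label{coerc}
\|\rho-R\|+\|c-R\|+\sqrt\kappa\,\|\nabla(c-R)\|\lesssim\cE^{1/2}.
\end{equation}
As $e_0\leq\eps_0\leq1$ and $\kappa\lesssim\eps^2$, the initial energy is bounded. The energy inequality then gives $\cE\in L^\infty(0,T)$ and
\begin{equation}\label{apriori}
\|\rho\|+\|c\|+\sqrt\kappa\,\|\nabla c\|\lesssim1 .
\end{equation}
For small $\eps_0$ the conserved mass satisfies $\int\rho\geq\frac12\min r^0$. The mean $\overline U$ of $U$ obeys $|\overline U|\int\rho\leq\int\rho|U|+\|\rho\|\|U-\overline U\|$. Poincar\'e's inequality therefore yields
\begin{equation}\label{N}
\cN\lesssim\|\nabla U\|+\cE^{1/2}+\eps .
\end{equation}
We denote the Korteweg tensor of $R$ by
\[
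K=\Bigl(-P(R)+\kappa R\Delta R+\frac\kappa2|\nabla R|^2\Bigr)I-\kappa\nabla R\otimes\nabla R .
\]
For smooth $\varphi$ it satisfies $\cB_R[\varphi]+\int P(R)\div\varphi=-\int K:\nabla\varphi$. We use this identity to define $\cB_R$ on $H^1$.

The proof has two parts. First we derive a relative energy inequality, keeping the material derivative $D_uR$ together throughout. Then we estimate its remainder by means of the effective system.

\begin{proposition}\label{prop:rel}
For almost all $\tau\in(0,T)$,
\[
\frac12\cE(\tau)+\mu\int_0^\tau\|\nabla U\|^2\dd t\leq C\Bigl(\cE(0)+\frac1\alpha+\frac\beta\kappa\Bigr)+\int_0^\tau\Bigl(\cR+C\cE+C\cE^{1/2}\cN\Bigr)\dd t,
\]
where
\[
\cR=-\int\rho U\cdot D_uV-\int\bigl(S(\nabla V)+K\bigr):\nabla U .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: kinetic energy.} Combine the definition of $\cD$, inequality \eqref{mom} with $\varphi=V$, and \eqref{mass} with $\psi=|V|^2/2$. This gives
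\begin{multline*}
\Bigl[\int\Bigl(\frac12\rho|U|^2+W(\rho)+\frac\kappa2|\nabla c|^2+\frac\alpha2(\rho-c)^2\Bigr)+\cD\Bigr]_0^\tau+\int_0^\tau\bigl(\mu\|\nabla U\|^2+\beta\|\partial_tc\|^2\bigr)\dd t\\
\leq\int_0^\tau\Bigl(-\int\bigl(\rho U\cdot D_uV+S(\nabla V):\nabla U\bigr)-\cK[V]+C\cD\Bigr)\dd t .
\end{multline*}
By \eqref{bounds} and \eqref{apriori},
\[
-\cK[V]\leq-\int P(\rho)\div V-\cB_c[V]+C\cE+\beta\|\partial_tc\|^2+C\beta/\kappa .
\]
The first two terms on the right are treated in the next two steps.

\emph{Step 2: potential energy.} We have $W_\Lambda(\rho|R)=W(\rho)+\Lambda\rho\log\rho-\rho W_\Lambda'(R)+P_\Lambda(R)$. By \eqref{rholog}, by \eqref{mass} with $\psi=W_\Lambda'(R)$, and because $P_\Lambda'=RW_\Lambda''$,
\[
\frac{\mathrm d}{\mathrm dt}\int\bigl(W_\Lambda(\rho|R)-W(\rho)\bigr)=\int\Bigl(\bigl(P_\Lambda(R)-\Lambda\rho\bigr)\div u-(\rho-R)W_\Lambda''(R)D_uR\Bigr).
\]
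Insert $D_uR=f-R\div V$ and add the term $-\int P(\rho)\div V$. The sum is
\[
\int P(R)\div U-\int\Bigl(P(\rho|R)\div V+\Lambda(\rho-R)\div U+(\rho-R)W_\Lambda''(R)f\Bigr).
\]
By \eqref{convex} and Lemma~\ref{lem:res}, it equals $\int P(R)\div U+O(\cE+\cE^{1/2}\cN)$.

\emph{Step 3: capillary energy.} Put $\sigma=c-R$. Then
\[
\frac\kappa2\int|\nabla\sigma|^2+J=\frac\kappa2\int|\nabla c|^2+\kappa\int\Bigl(\rho\Delta R+\frac12|\nabla R|^2\Bigr),\qquad J:=\kappa\int(\rho-c)\Delta R .
\]
By \eqref{bounds}, $|J|\leq C\alpha^{-1/2}\cE^{1/2}\leq\frac12\cE+C/\alpha$. Using \eqref{mass} with $\psi=\Delta R$, we find
\[
\frac{\mathrm d}{\mathrm dt}\,\kappa\int\Bigl(\rho\Delta R+\frac12|\nabla R|^2\Bigr)-\cB_c[V]=\kappa\int(\rho-c)D_u\Delta R+Y,
\]
where
\[
Y=\kappa\int\bigl(c\,u\cdot\nabla\Delta R+\sigma\Delta\partial_tR\bigr)-\cB_c[V].
\]
By Lemma~\ref{lem:res}, the first term on the right is $O(\alpha^{-1/2}\cE^{1/2}(1+\cN))$, hence $O(\cE+\alpha^{-1}+\cE^{1/2}\cN)$.

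We claim that, at almost every time,
\begin{equation}\label{Y}
Y=\cB_R[U]-\cB_\sigma[V]+\kappa\int\partial_iU_j\bigl(\partial_i\sigma\,\partial_jR-\sigma\,\partial_i\partial_jR\bigr)-\kappa\int\nabla\sigma\cdot\nabla f .
\end{equation}
For fixed $R$, $\partial_tR$ and $V$, both sides are continuous in $(c,u)\in H^1\times H^1$. We may therefore assume that $c$ and $u$ are smooth. Then $\cB_c=\cB_R+L+\cB_\sigma$ with
\[
L[\varphi]=\kappa\int\bigl(\nabla\sigma\cdot\nabla\div(R\varphi)+\nabla R\cdot\nabla\div(\sigma\varphi)\bigr).
\]
Since $\partial_tR=f-\div(Ru)+R\div U$, integration by parts gives
\[
\kappa\int\bigl(c\,u\cdot\nabla\Delta R+\sigma\Delta\partial_tR\bigr)=\cB_R[u]+L[u]-\kappa\int\nabla\sigma\cdot\nabla(f+R\div U).
\]
Subtract $\cB_c[V]$ and note that
\begin{align*}
L[U]-\kappa\int\nabla\sigma\cdot\nabla(R\div U)&=\kappa\int\bigl(\nabla\sigma\cdot\nabla(U\cdot\nabla R)+\sigma U\cdot\nabla\Delta R\bigr)\\
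&=\kappa\int\partial_iU_j\bigl(\partial_i\sigma\,\partial_jR-\sigma\,\partial_i\partial_jR\bigr).
\end{align*}
This proves \eqref{Y}.

Now we use $\kappa\lesssim\eps^2$ together with \eqref{bounds}, \eqref{coerc} and Lemma~\ref{lem:res}. They give $|\cB_\sigma[V]|\lesssim\cE$, and the last two terms of \eqref{Y} are $O(\cE^{1/2}\cN)$. Hence $Y=\cB_R[U]+O(\cE+\cE^{1/2}\cN)$.

\emph{Step 4.} Add Steps 1--3 and the bound for $G'$ from Lemma~\ref{lem:transport}. The left-hand side contains $[\cE+J]_0^\tau$. On the right-hand side, $\int P(R)\div U+\cB_R[U]=-\int K:\nabla U$. The bound for $J$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:R}
For almost all $t$,
\[
|\cR|\lesssim\cE+\Bigl(\cE^{1/2}+\eps+\Bigl|\frac\kappa{\eps^2}-\kappa_0\Bigr|\Bigr)\cN+\eps^{1/2}\cN^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res} and H\"older's inequality with exponents $2,6,3$,
\[
\int\rho U\cdot D_uV=\int\rho U\cdot D_vv+O\bigl(\cE+\eps\cN+\eps^{1/2}\cN^2\bigr).
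\]
By \eqref{coerc} and Lemmas~\ref{lem:point} and~\ref{lem:av}, $\|\rho-\av r\|_{H^{-1}}\lesssim\cE^{1/2}+\eps$. We can thus replace $\rho$ by $\av r$ in the integral on the right, with error $O((\cE^{1/2}+\eps)\cN)$.

Next consider the cell stress
\[
\Sigma=S(\nabla v+\nabla_Aw)+\Bigl(-P(r)+\kappa_0r\Delta_Ar+\frac{\kappa_0}2|\nabla_Ar|^2\Bigr)I-\kappa_0\nabla_Ar\otimes\nabla_Ar .
\]
Lemma~\ref{lem:point} gives
\[
S(\nabla V)+K=\Sigma^\flat+O\bigl(\delta+\eps+|\kappa/\eps^2-\kappa_0|\bigr).
\]
The third equation of \eqref{EFF} states that $\div_A\Sigma=0$. Since $\av{r\Delta_Ar}=-\av{|\nabla_Ar|^2}$, we have $\av\Sigma=S(\nabla v)-\av\pi$. The fourth equation and the mean of the second one therefore give $\av rD_vv=\div\av\Sigma$. Consequently,
\[
-\int\av rU\cdot D_vv-\int\Sigma^\flat:\nabla U=-\int(\Sigma-\av\Sigma)^\flat:\nabla U .
\]
By the last part of Lemma~\ref{lem:av}, this is $O(\cS\cN)$. Since $\cS\leq\cE^{1/2}+\eps$, the lemma follows.
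\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Insert Lemma~\ref{lem:R} and \eqref{N} into Proposition~\ref{prop:rel}. For small $\eps_0$, Young's inequality lets us absorb all terms containing $\|\nabla U\|$ into the left-hand side. We obtain, for almost all $\tau$,
\[
\cE(\tau)+\int_0^\tau\|\nabla U\|^2\dd t\leq C\err^2+C\int_0^\tau\cE\dd t .
\]
Gronwall's inequality and \eqref{N} give
\begin{equation}\label{final}
\operatorname*{ess\,sup}_{(0,T)}\cE+\int_0^T\|U\|_{H^1}^2\dd t\lesssim\err^2 .
\end{equation}
We have $V-v=O(\eps)$. By Lemma~\ref{lem:point}, the functions
\[
R-r^\flat,\qquad\eps\nabla R-(\nabla_Ar)^\flat,\qquad\nabla V-\nabla v-(\nabla_Aw)^\flat
\]
are $O(\cS)$ in $L^2$, and $\cS\lesssim\err$. Together with \eqref{coerc} and \eqref{final}, this proves \eqref{est}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:av}]
By \eqref{est} and \eqref{apriori},
\[
\|F(\rho)-F(r)^\flat\|\lesssim\err,\qquad\|\kappa\nabla c\otimes\nabla c-\kappa_0(\nabla_Ar\otimes\nabla_Ar)^\flat\|_{L^1}\lesssim\err .
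\]
Now apply Lemma~\ref{lem:av} to $F(r)$ and to $\nabla_Ar\otimes\nabla_Ar$, each minus its mean, and use $\cS\lesssim\err$. The statement on the Young measure follows by taking $F\in C_c^\infty(\RR)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
(1) Multiply the second equation of \eqref{EFF} by $F'(r)$ and average in $y$. This gives
\[
\partial_t\av{F(r)}+\div(\av{F(r)}v)+\bigl\langle(rF'(r)-F(r))(\div v+\div_Aw)\bigr\rangle=0 .
\]
For $\kappa_0=0$, applying $\Delta_A^{-1}\div_A$ to the third equation yields $(\lambda+2\mu)\div_Aw=P(r)-\av{P(r)}$. This proves \eqref{kinetic}.

(2) Let $a=\frac12\sin(2\pi x_1)$, $v^0=0$ and $r^0=1+a\cos(2\pi jy_1)$ with $j\in\{1,2\}$. The distribution of $r^0(x,\cdot)$ does not depend on $j$. The regular solutions from Proposition~\ref{prop:eff} satisfy
\[
\partial_tv_1|_{t=0}=-\partial_1\av{P(r^0)}-3\pi^2j^2\kappa_0\,\partial_1(a^2),
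\]
so their velocities differ on every initial time interval. Theorem~\ref{main}, applied to the data $(r^0_\eps,0)$, proves the first claim.

If $d\geq2$, compare the case $j=1$ with $r^0=1+a\cos(2\pi y_2)$. The joint distribution of $(r^0,|\nabla_yr^0|)$ is the same, but the coefficient $3\pi^2$ is replaced by $\pi^2$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have identified the homogenized system of the NSK equations for locally periodic density oscillations of bounded energy, and justified it for all dissipative solutions. The ratio of the capillary length to the period decides its form. If the ratio vanishes, the Young measure of the density obeys a closed kinetic equation. Otherwise the geometry of the phases enters the averaged stress and has to be evolved by a cell problem. The parabolic relaxation reproduces this limit, even when $\alpha$ grows arbitrarily slowly.

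The result has limitations. It holds on the torus, for $\gamma\geq2$, and during the lifespan of a regular solution of \eqref{EFF}. The microstructure must be close to a locally periodic one. The theorem of \cite{RW} for the relaxed model is global in time and allows general oscillations; we have not computed the limit $\alpha\to\infty$ of that effective system at fixed $\kappa$. A natural next problem is a random arrangement of droplets, for which the gradient of the cell velocity is not expected to be bounded.

\appendix
\section{Existence Results}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:diss}]
Let $X_n$ be the space of trigonometric vector polynomials of degree at most $n$. Choose smooth positive $\rho_n^0\to\rho^0$ in $H^1\cap L^\gamma$, and $u_n^0\in X_n$ with $u_n^0\to u^0$ in $L^{2\gamma/(\gamma-1)}$. We solve the continuity equation exactly, and the momentum equation against test functions in $X_n$, with $u_n(t)\in X_n$.

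For a given $u_n$, the method of characteristics yields a smooth positive density, which depends locally Lipschitz continuously on $u_n$. The contraction principle thus gives a local solution. Testing with $u_n$ gives the energy identity. As in \eqref{N}, it bounds $u_n$ in $L^2(0,T;H^1)$. For fixed $n$ this bounds $\rho_n$ from below and in every $C^m$, so the solution is global.

The energy bounds, the continuity equation and the Arzel\`a--Ascoli theorem give, along a subsequence,
\[
\rho_n\to\rho\ \text{in }C([0,T];L^2)\text{ and a.e.},\qquad\nabla\rho_n\rightharpoonup\nabla\rho\ \text{in }L^2(0,T;L^2),\qquad u_n\rightharpoonup u\ \text{in }L^2(0,T;H^1).
\]
The momentum equation gives $\rho_nu_n\to\rho u$ in $C_{\mathrm w}([0,T];L^{4/3})$. Thus item 1 of Definition~\ref{def:diss} and \eqref{mass} hold. Moreover, $\rho_n\nabla\rho_n\rightharpoonup\rho\nabla\rho$ and
\begin{align*}
\rho_nu_n\otimes u_n-\rho_n(u_n-u)\otimes(u_n-u)&\rightharpoonup\rho u\otimes u,\\
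\nabla\rho_n\otimes\nabla\rho_n-\nabla(\rho_n-\rho)\otimes\nabla(\rho_n-\rho)&\rightharpoonup\nabla\rho\otimes\nabla\rho,
\end{align*}
all weakly in $L^1((0,T)\times\TT)$. By dominated convergence, the functions
\[
\bigl(W(\rho)-W(\rho_n)\bigr)_+\qquad\text{and}\qquad\bigl(|P(\rho_n)-P(\rho)|-C|W(\rho_n)-W(\rho)|\bigr)_+
\]
tend to zero in $L^1$, for a constant $C$ depending only on $P$. Put
\[
d_n=\int\Bigl(\frac12\rho_n|u_n-u|^2+|W(\rho_n)-W(\rho)|+\frac\kappa2|\nabla(\rho_n-\rho)|^2\Bigr).
\]
With $E_n$ the approximate energy, we have shown that $E_n-E-d_n\rightharpoonup0$ in $L^1(0,T)$. The energy identity and the lower semicontinuity of the dissipation give
\[
\limsup_{n\to\infty}\int_0^T\psi\,d_n\dd t\leq\int_0^T\psi\,\cD\dd t\qquad\text{for all }0\leq\psi\in L^\infty(0,T).
\]
In particular $\cD\geq0$. Up to terms that vanish in the limit, the nonlinear terms of the momentum equation differ from those of $(\rho,u)$ by at most $C_*\int_0^\tau d_n\|\nabla\varphi\|_{L^\infty}\dd t$. This proves \eqref{mom} for $\varphi$ with values in some $X_m$, and then for all $\varphi$ by density.
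\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eff}]
Put $\theta=\kappa_0/(\lambda+2\mu)$. The third equation of \eqref{EFF} is equivalent to $w=-\theta r\nabla_Ar+\hat w$, where
\[
\mu\Delta_A\hat w+(\lambda+\mu)\nabla_A\div_A\hat w=\div_A\pi,\qquad\av{\hat w}=0 .
\]
It therefore suffices to find a fixed point of the map $X=(A,v,r)\mapsto\tilde X=(\tilde A,\tilde v,\tilde r)$ defined by the linear problems
\begin{align*}
&D_v\tilde A=-A\nabla v,\\
&D_v\tilde v-\av r^{-1}\div S(\nabla\tilde v)=-\av r^{-1}\div\av\pi,\\
&D_v\tilde r+\hat w\cdot\nabla_A\tilde r-\theta\div_A(r^2\nabla_A\tilde r)=-r(\div v+\div_A\hat w),
\end{align*}
with initial value $(I,v^0,r^0)$. Indeed, at a fixed point $A$ and $\nabla\Phi$ solve the same linear transport equation, so they coincide.

Using Sobolev norms in $(x,y)$, define
\[
N_s(X)^2=\sup_{[0,T]}\|X\|_{H^s}^2+\int_0^T\bigl(\|\nabla v\|_{H^s}^2+\kappa_0\|\nabla_yr\|_{H^s}^2\bigr)\dd t .
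\]
Fix $s=20$. Let $\mathcal X$ be the set of all $X$ with $N_s(X)\leq M$, $|A-I|\leq\frac12$ and $\frac12\min r^0\leq r\leq2\max r^0$. On $\mathcal X$ we have
\begin{equation}\label{cell}
\|\hat w\|_{H^s}+\|\nabla_y\hat w\|_{H^s}\leq C_M\bigl(1+\kappa_0\|\nabla_yr\|_{H^s}\bigr),\qquad\|\av\pi\|_{H^s}\leq C_M .
\end{equation}
For the first bound, note that the $m$-th Fourier coefficients in $y$ of $\hat w$ and $\nabla_y\hat w$ arise from those of $\pi$ by multiplication with smooth functions of $A(x)$. These multipliers are bounded in the algebra $H^s(\TT)$, uniformly in $m$. The product estimate for $\pi$ then gives the claim. For the second bound, apply the Leibniz rule in $x$ to $\av{\partial_{y_i}r\,\partial_{y_j}r}$. In each term, integrate by parts in $y$ so that both $y$-derivatives fall on the factor with fewer $x$-derivatives. That factor is bounded by Sobolev's embedding.

The usual commutator estimates and \eqref{cell} give
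\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\|\tilde X\|_{H^s}^2+c_0\bigl(\|\nabla\tilde v\|_{H^s}^2+\kappa_0\|\nabla_y\tilde r\|_{H^s}^2\bigr)\\
\leq C_M\bigl(1+\|\nabla v\|_{H^s}+\kappa_0\|\nabla_yr\|_{H^s}\bigr)\bigl(1+\|\tilde X\|_{H^s}^2\bigr),
\end{multline*}
with $c_0>0$ independent of $M$. The same estimate shows that the linear problems are solvable, by adding a vanishing Laplacian in all variables. The first factor on the right has time integral at most $C_M\sqrt T$ for $T\leq1$. Moreover, $\partial_t\tilde A$ and $\partial_t\tilde r$ are bounded in $L^\infty$. Hence, for $M$ large and then $T$ small, the map sends $\mathcal X$ into itself.

Let primes denote differences of the quantities belonging to two elements of $\mathcal X$. The arguments for \eqref{cell} give, in $L^2$,
\[
\|\hat w'\|+\|\nabla_y\hat w'\|\leq C_M\bigl(\|X'\|+\kappa_0\|\nabla_yr'\|\bigr),\qquad\|\av\pi'\|\leq C_M\|X'\| .
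\]
The $L^2$ estimate for the difference of the linear problems is then
\[
\frac{\mathrm d}{\mathrm dt}\|\tilde X'\|^2+c_0\bigl(\|\nabla\tilde v'\|^2+\kappa_0\|\nabla_y\tilde r'\|^2\bigr)\leq C_M\Bigl(\|\tilde X'\|^2+\|X'\|^2+\|\tilde X'\|\bigl(\|\nabla v'\|+\kappa_0\|\nabla_yr'\|\bigr)\Bigr).
\]
It gives $N_0(\tilde X')\leq C_M\sqrt T\,N_0(X')$. The set $\mathcal X$ is complete with respect to $N_0$, so for small $T$ there is a fixed point.

By the equations and interpolation, the fixed point lies in $C([0,T];H^{19})\cap C^1([0,T];H^{17})$. Hence $w\in C^1([0,T];H^{16})$. Since $H^{16}(\TT\times\TT)\subset C^8$, the solution is regular.
\end{proof}

\end{document}
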